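\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\F}{\mathbf F}
\newcommand{\QS}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
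\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\title[Steinberg's theorem for quantum queer supergroups]
{Steinberg's tensor product theorem \\ for quantum queer supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new realization of the quantum queer tensor space, in which
quantum $\GL_n$ becomes a subgroup of the quantum queer supergroup,
defined by a nilpotent ideal. Let the parameter $q$ have finite quantum
characteristic $e\ge3$, odd or even. We construct a central Frobenius
morphism to the classical group $\GL_n$, classify the irreducible
representations, and prove the tensor product theorem
$L(\la^0+e\la^1)\cong L(\la^0)\otimes\Fr^*\overline L(\la^1)$. It holds
for polynomial and for mixed tensor representations, over any
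algebraically closed field of characteristic different from $2$. The
Frobenius kernel is a Hopf superalgebra of dimension $(2e)^{n^2}$, and in
characteristic zero we determine its $e^n$ irreducible representations.
\end{abstract}

\maketitle

\section*{Introduction}

Over a field of characteristic $p$, every irreducible representation of
$\GL_n$ is the tensor product of a restricted one and a Frobenius twist.
This is \emph{Steinberg's tensor product theorem}. It reduces the study
of all irreducible representations to that of finitely many. Lusztig found
its analogue for quantum groups at roots of unity \cite{L}, and versions
for quantum $\GL_n$ are basic in the theory of $q$-Schur algebras and
Hecke algebras \cite{DD, Do}.

For the queer Lie superalgebra $\mathfrak q(n)$, the Schur--Weyl duality
is due to Sergeev \cite{Se}, and Jung and Kang extended it to mixed tensor
spaces \cite{JK}. Both dualities have quantum versions \cite{O, BGJKW},
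built on Olshanski's superalgebra $U_q(\mathfrak q(n))$ and the
\emph{Hecke--Clifford superalgebra}. The polynomial representations are
the modules over the \emph{queer $q$-Schur superalgebras} $\QS(n,r)$ of Du
and Wan \cite{DW}, which are defined for every value of $q$.

Brundan and Kleshchev classified the irreducible representations of the
supergroup $Q(n)$ in characteristic $p$ and proved Steinberg's theorem for
it \cite{BK2, BK3}. The extension of their theory to roots of unity is a
program announced in \cite{DGLW}, and a Frobenius homomorphism on the
specialized enveloping superalgebra appears in \cite[Proposition 6.4]{P}.
One difficulty is that the even subgroup $\GL_n\subset Q(n)$ seems to be
lost under quantization. Indeed, $U_q(\mathfrak{gl}_n)$ is a subalgebra of
$U_q(\mathfrak q(n))$, but Olshanski's comultiplication does not preserve
it.

In this paper we recover the even subgroup and use it to prove the tensor
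product theorem. We realize the queer tensor space as the module induced
from the tensor space of quantum $\GL_n$. This changes the comultiplication
only by a twist, and it makes the restriction to quantum $\GL_n$ a tensor
functor (Theorem \ref{th:subgroup}).

Now let $e$ and $h$ be the quantum characteristics of $q$ and $q^2$, and
assume $3\le e<\infty$. We show that the $e$-th powers of the even
coordinates are central and generate the coordinate bialgebra of classical
matrices (Theorem \ref{th:Fr}). The irreducible polynomial representations
$L(\la)$ are indexed by the partitions whose repeated parts are divisible
by $h$ (Theorem \ref{th:class}). Each such partition is uniquely of the
form $\la^0+e\la^1$ with $\la^0$ restricted, and our main result is the
isomorphism
$$L(\la^0+e\la^1)\cong L(\la^0)\otimes\Fr^*\overline L(\la^1),$$
where $\overline L(\la^1)$ is an irreducible representation of the
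classical group $\GL_n$ (Theorem \ref{th:St}). When $e$ is even we have
$h=e/2$. Thus the highest weights and the Frobenius morphism have different
periods, which never happens for $Q(n)$. After inverting a central element
we obtain a Hopf superalgebra whose comodules include the mixed tensor
spaces. The theorem extends to it, and in characteristic zero it gives the
irreducible representations of the Frobenius kernel (Theorems
\ref{th:Hopf} and \ref{th:small}).

For $q=1$ we recover the classification and the tensor product theorem of
\cite{BK2, BK3}. We also recover, without crystals, the number of
irreducible modules over the Hecke--Clifford superalgebra, known from
\cite{BK1, Ts}. We do not determine the characters of the restricted
modules, and the case $q=-1$ is excluded (Remark \ref{rem:-1}). Our tensor
space is modelled on the one for affine Hecke algebras in \cite{KMS}. The
idea of proving irreducibility by controlling the head and the socle comes
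from the functorial proofs of Steinberg's theorem by Kuhn and Touz\'e
\cite{Ku, To}.

Section 1 collects the facts that we need on Hecke--Clifford superalgebras
and $q$-Schur algebras. Section 2 constructs the tensor space and the even
subgroup, and Section 3 the Frobenius morphism. Highest weights are treated
in Section 4, and the main theorem is proved in Section 5. Section 6 deals
with mixed tensors and the Frobenius kernel.

\section{The Hecke--Clifford superalgebras}

The ground field $\kk$ is algebraically closed of characteristic different
from $2$, and $q\in\kk^\times$. For superalgebras we follow
\cite[Chapter 12]{Kl}. Modules are finite dimensional supermodules, and
irreducible modules are counted up to parity shift.

Put $[m]_q=1+q+\cdots+q^{m-1}$. Let $e$ (resp.\ $h$) be the least $m\ge1$
with $[m]_q=0$ (resp.\ $[m]_{q^2}=0$), or $\infty$ if there is none. If
$3\le e<\infty$, then $q^e=1$ and $q\ne-1$. In this case $h=e$ for odd $e$
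and $h=e/2$ for even $e$, and $[m]_{q^2}=0$ if and only if $h\mid m$.

\begin{definition}
The \emph{Hecke--Clifford superalgebra} $\HC_r$ has even generators
$T_1,\dots,T_{r-1}$ and odd generators $c_1,\dots,c_r$. The defining
relations are the braid relations for the $T_i$ and
\begin{align*}
&(T_i-q)(T_i+1)=0,\qquad c_j^2=-1,\qquad c_jc_k=-c_kc_j\quad(j\ne k),\\
&c_{i+1}T_i=T_ic_i,\qquad c_jT_i=T_ic_j\quad(j\ne i,i+1).
\end{align*}
\end{definition}

These relations imply
\begin{equation}\label{eq:cT}
c_iT_i=T_ic_{i+1}+(q-1)(c_i-c_{i+1}).
\end{equation}
The $T_i$ generate the Hecke algebra $H_r$ of the symmetric group
$\Sigma_r$, and the $c_j$ generate the Clifford superalgebra $\Cl_r$. Let
$c_I$ be the ordered product of the $c_j$ with $j\in I$. The elements
$T_wc_I$ form a basis of $\HC_r$, and so do the $c_IT_w$ \cite{O, DW}.

\begin{lemma}\label{lem:Frob}
$\HC_r$ is a Frobenius algebra.
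\end{lemma}

\begin{proof}
Filter $\HC_r$ by giving all generators degree $1$. In the associated
graded algebra, the $T_w$ multiply as in the nil-Coxeter algebra, the $c_j$
generate an exterior algebra, and $T_wc_j=c_{w(j)}T_w$. Hence the
coefficient of the top element $T_{w_0}c_1\cdots c_r$ defines a
nondegenerate form on the graded algebra, and therefore on $\HC_r$.
\end{proof}

Let $\Lambda(n,r)$ be the set of $\la\in\Z_{\ge0}^n$ with sum $r$. We write
$\Sigma_\la$, $H_\la$, $\HC_\la$ for the corresponding Young subgroup and
parabolic subalgebras. A vector $v$ in a right module is
\emph{$\la$-invariant} if $vT_i=qv$ for all $T_i\in H_\la$.

Let $\U$ be the purely even space with basis $u_1,\dots,u_n$. The algebra
$H_r$ acts on $\U^{\otimes r}$ from the right, each $T_k$ acting on the
factors $k,k+1$ by
\begin{equation}\label{eq:R}
(u_i\otimes u_j)T=\begin{cases}
u_j\otimes u_i&(i<j),\\
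q\,u_i\otimes u_i&(i=j),\\
q\,u_j\otimes u_i+(q-1)u_i\otimes u_j&(i>j).
\end{cases}
\end{equation}
The \emph{$q$-Schur algebra} is $S(n,r)=\End_{H_r}(\U^{\otimes r})$. It
contains the projections $1_\la$ onto the weight spaces. For a module $M$
we put $M_\la=1_\la M$. The character $\ch M=\sum_\la(\dim M_\la)\xi^\la$
is a symmetric polynomial in $\xi_1,\dots,\xi_n$. The space
$A^0=\bigoplus_rS(n,r)^*$ is the Dipper--Donkin bialgebra of quantum
matrices, generated by the matrix coefficients $x_{ij}$ of $\U$. We write
$\overline L(\nu)$ for the irreducible representation of the classical
group $\GL_n$ over $\kk$ with highest weight $\nu$.

\begin{theorem}[\cite{BLM, DD, Do}]\label{th:A}\hfill

{\rm(a)} The ordered monomials in the $x_{ij}$ form a basis of $A^0$. The
localization of $A^0$ at the quantum determinant is a Hopf algebra
$\kk[\GL_q(n)]$.

{\rm(b)} $S(n,r)=S^+S^-$. Here $S^\pm$ is generated by the $1_\la$ and the
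divided powers of the Chevalley generators $X_i^\pm$, where $X_i^+$ changes
factors $u_{i+1}$ into $u_i$, and $X_i^-$ changes factors $u_i$ into
$u_{i+1}$.

{\rm(c)} For $\mu\in\Lambda(n,r)$, let $\Gamma^\mu\U$ and $\Sym^\mu\U$ be
the tensor products of the quantum divided powers and of the quantum
symmetric powers of $\U$ of degrees $\mu_1,\dots,\mu_n$. Then
$\Hom(\Gamma^\mu\U,M)\cong M_\mu\cong\Hom(M,\Sym^\mu\U)^*$.

{\rm(d)} The irreducible $S(n,r)$-modules $L_0(\la)$ are indexed by their
highest weights, which are the partitions in $\Lambda(n,r)$. Let $e<\infty$
and write $\la=\mu+e\nu$ with partitions $\mu,\nu$ such that
$\mu_i-\mu_{i+1}<e$ for all $i$. Then
$$\ch L_0(\la)=\ch L_0(\mu)\cdot(\ch\overline L(\nu))(\xi_1^e,\dots,\xi_n^e).$$
If $\nu=0$ and $n\ge r$, then $L_0(\la)_{(1^r)}\ne0$.
\end{theorem}

\section{A new realization of the queer tensor space}

In this section $q$ is arbitrary. Let $\V=\U\otimes\Cl_1$, a superspace of
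dimension $n|n$. Since $\Cl_1^{\otimes r}=\Cl_r$, we can identify
\begin{equation}\label{eq:V}
\V^{\otimes r}=\U^{\otimes r}\otimes\Cl_r=\U^{\otimes r}\otimes_{H_r}\HC_r .
\end{equation}
This makes $\V^{\otimes r}$ a right $\HC_r$-module.

\begin{example}
For $r=2$ and $u\in\U\otimes\U$, we have
\begin{equation}\label{eq:S}
\begin{aligned}
(u\otimes1)T&=uT\otimes1,\qquad (u\otimes c_2)T=uT\otimes c_1,\\
(u\otimes c_1)T&=uT\otimes c_2+(q-1)\,u\otimes(c_1-c_2),\\
(u\otimes c_1c_2)T&=-uT\otimes c_1c_2+(q-1)\,u\otimes(c_1c_2-1).
\end{aligned}
\end{equation}
\end{example}

The weight space $M^\la$ of $\V^{\otimes r}$ is generated by
$m_\la=u_1^{\otimes\la_1}\otimes\cdots\otimes u_n^{\otimes\la_n}\otimes1$.
It is induced from the representation $T_i\mapsto q$ of $H_\la$. So a
homomorphism out of $M^\la$ is given by the image of $m_\la$, which can be
any $\la$-invariant vector. Therefore
$$\QS(n,r):=\End_{\HC_r}(\V^{\otimes r})$$
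is the queer $q$-Schur superalgebra of \cite{DW}. It contains $S(n,r)$,
acting on the first factor of \eqref{eq:V}.

The subalgebra $\HC_a\otimes\HC_b$ of $\HC_{a+b}$ equals
$(H_a\otimes H_b)\Cl_{a+b}$. Hence the restriction of $\V^{\otimes(a+b)}$
to it is the outer tensor product $\V^{\otimes a}\boxtimes\V^{\otimes b}$,
and we have inclusions
\begin{equation}\label{eq:Delta}
\Delta:\QS(n,a+b)\subset\End_{\HC_a\otimes\HC_b}(\V^{\otimes a}\boxtimes\V^{\otimes b})
=\QS(n,a)\otimes\QS(n,b).
\end{equation}
They are coassociative, so $A:=\bigoplus_rA_r$ with $A_r=\QS(n,r)^*$ is a
superbialgebra. Its comodules, the \emph{polynomial representations}, are
the direct sums of modules over the $\QS(n,r)$.

\begin{remark}
The tensor product does not depend on the realization. Suppose that
another superspace $\V'$ has $\HC_r$-actions on its tensor powers which
are compatible with outer tensor products, and that there are even
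isomorphisms $\Phi_r:\V^{\otimes r}\to\V'^{\otimes r}$. Then
$J=(\Phi_a\otimes\Phi_b)^{-1}\Phi_{a+b}$ lies in
$\QS(n,a)\otimes\QS(n,b)$, and $\V'$ gives the comultiplication
$J\Delta J^{-1}$. Thus $J$ is an isomorphism between the two tensor
products. This applies to Olshanski's tensor space, which is identified
with $\bigoplus_\la M^\la$ in \cite{DW}.
\end{remark}

For a nonempty interval $I\subset\{1,\dots,r\}$, put
$\kappa(I)=\sum_{j\in I}q^{\max I-j}c_j$. Then
$\kappa(I)^2=-[\,|I|\,]_{q^2}$. Let $B_t=M^{(t)}$ be the $\HC_t$-module
$\V^{\otimes t}$ for $n=1$. We identify it with $\Cl_t$.

\begin{lemma}\label{lem:one}
Let $t\ge1$.

{\rm(a)} The $(t)$-invariant vectors of $B_t$ have the basis $1$,
$\kappa(\{1,\dots,t\})$. Hence $\QS(1,t)$ is generated by an odd element
$K$ with $K^2=-[t]_{q^2}$, and it has a unique irreducible module.

{\rm(b)} If $q\ne-1$, the even part of $B_t/\sum_iB_t(T_i-q)$ is spanned by
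the class of $1$.
\end{lemma}

\begin{proof}
On $\Cl_t=\Cl_{i-1}\otimes\Cl_2\otimes\Cl_{t-i-1}$, the operator $T_i-q$
acts only on the middle factor. By \eqref{eq:S}, it acts by
\begin{gather*}
1\mapsto0,\qquad c_i\mapsto c_{i+1}-c_i,\qquad c_{i+1}\mapsto q(c_i-c_{i+1}),\\
c_ic_{i+1}\mapsto-(q+1)c_ic_{i+1}-(q-1).
\end{gather*}
This gives (b). It also shows that $\sum a_Ic_I$ is invariant if and only
if the following two conditions hold: $a_I=0$ whenever $I$ contains two
adjacent numbers, and $a_{I\cup\{i\}}=qa_{I\cup\{i+1\}}$ whenever
$i,i+1\notin I$. These force $a_I=0$ for $|I|\ge2$, and (a) follows.
\end{proof}

Let $a=(a_{ij})$ be a matrix of nonnegative integers with row sums $\la$
and column sums $\mu$. Reading its entries by rows or by columns, we get
refinements $\row(a)$ of $\la$ and $\col(a)$ of $\mu$. They divide
$\{1,\dots,r\}$ into intervals $R_{ij}$ and $C_{ij}$, respectively, of
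length $a_{ij}$. The matrix $a$ labels a double coset
$\Sigma_\la d\,\Sigma_\mu$, whose shortest element $d$ matches $R_{ij}$ with
$C_{ij}$ in increasing order. Put $T_a=T_d$. Let $Y_a$ be the sum of the
$T_w$ over the shortest representatives of the cosets
$\Sigma_{\col(a)}w\subset\Sigma_\mu$. The following basis is due to Du and
Wan \cite{DW}.

\begin{prop}\label{prop:basis}
The space $1_\la\QS(n,r)1_\mu$ has a basis $\{\phi_{a,B}\}$, where $a$ is
as above, $B$ is a set of positions of nonzero entries of $a$, and
$$\phi_{a,B}(m_\mu)=m_\la\prod_{(i,j)\in B}\kappa(R_{ij})\;T_aY_a .$$
\end{prop}

\begin{proof}
As an $H_r$-module, $M^\la=m_\la\Cl_r\otimes_{H_\la}H_r$. By the Mackey
decomposition and Frobenius reciprocity for Hecke algebras \cite{DJ}, its
$\mu$-invariant vectors are uniquely of the form $\sum_ab_aT_aY_a$, where
$b_a\in m_\la\Cl_r$ is $\row(a)$-invariant. Over $\HC_{\row(a)}$, the module
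$m_\la\Cl_r$ is the outer tensor product of the $B_{a_{ij}}$. Now apply
Lemma \ref{lem:one}(a).
\end{proof}

Define $x_{ij},y_{ij}\in A_1$ by
$\phi(u_j\otimes1)=\sum_iu_i\otimes\bigl(x_{ij}(\phi)+y_{ij}(\phi)c_1\bigr)$.
Let $\fa$ be the ideal of $A$ generated by the odd elements $y_{ij}$.

\begin{theorem}\label{th:subgroup}\hfill

{\rm(a)} The restriction from $\QS(n,r)$ to $S(n,r)$ commutes with tensor
products. It induces an isomorphism of bialgebras $A/\fa\cong A^0$.

{\rm(b)} We have $\fa^{n^2+1}=0$, and $\fa^k/\fa^{k+1}$ is a free left
$A^0$-module of rank $\binom{n^2}{k}$.
\end{theorem}

\begin{proof}
Iterating \eqref{eq:Delta}, we have
$$\QS(n,r)\subset\QS(n,1)^{\otimes r}=\End(\U^{\otimes r})\otimes\Cl_r,$$
where $\Cl_r$ acts by left multiplication. Up to sign, the monomials of
degree $r$ in the $x_{ij},y_{ij}$ are the coordinates on the right-hand
side. So they span $A_r$, and $\fa^k\cap A_r$ is the annihilator of the
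elements of $\QS(n,r)$ of Clifford degree less than $k$.

The elements of Clifford degree $0$ form $S(n,r)$. On them, $\Delta$ is the
inclusion $S(n,a+b)\subset S(n,a)\otimes S(n,b)$ which defines the
multiplication of $A^0$. This proves (a).

By the defining relations and \eqref{eq:cT}, the element $\phi_{a,B}$ has
Clifford degree at most $|B|\le n^2$. Hence $\fa^{n^2+1}=0$. Moreover, the
span $\mathfrak y_k=\fa^k\cap A_k$ of the products of $k$ elements $y_{ij}$
has dimension at most $\binom{n^2}{k}$, the number of pairs $(a,B)$ with
$|B|=r=k$.

Next, the products $x_{ij}y_{kl}$ span the odd part of $A_2$. Indeed, an
odd element of $\QS(n,2)$ which they annihilate has the form
$f\otimes c_1$. It commutes with $T$, so the coefficient of $c_2$ in
\eqref{eq:S} gives $f(u)(T-q+1)=0$ for all $u$. As $T-q+1=qT^{-1}$, we get
$f=0$.

Thus we can move all the $y_{ij}$ in a monomial to the right, and the maps
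$A^0\otimes\mathfrak y_k\to\fa^k/\fa^{k+1}$ are surjective. Subtracting $1$
from the entries of $a$ in the positions $B$, we see from Proposition
\ref{prop:basis} that $\dim A_r=\sum_k\binom{n^2}{k}\dim A^0_{r-k}$. Hence
these maps are bijective and $\dim\mathfrak y_k=\binom{n^2}{k}$.
\end{proof}

\section{The Frobenius morphism}

\emph{For the rest of the paper we assume $3\le e<\infty$.} Let
$\Gamma^m\V$ be the space of $(m)$-invariant vectors in $\V^{\otimes m}$,
and put $N=\sum_{w\in\Sigma_e}T_w$. Then
$\V^{\otimes e}N\subset\Gamma^e\V$ are $\QS(n,e)$-submodules of
$\V^{\otimes e}$. We define
$$\F:=\Gamma^e\V\,/\,\V^{\otimes e}N .$$

\begin{lemma}\label{lem:F}
The classes $f_i$ of $u_i^{\otimes e}\otimes1$ $(1\le i\le n)$ form a basis
of $\F$.
\end{lemma}

\begin{proof}
Let $\la\in\Lambda(n,e)$ have all entries less than $e$. By Proposition
\ref{prop:basis}, an $(e)$-invariant vector of $M^\la$ has the form $bY$,
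where $b$ is $\la$-invariant and $Y$ is the sum of the $T_w$ over the
shortest representatives of the cosets $\Sigma_\la w$. We have
$bN=\prod_i[\la_i]_q!\cdot bY$, and the scalar is nonzero. Hence
$\F_\la=0$.

The remaining weight spaces of $\V^{\otimes e}$ are copies of $B_e$. Since
$(T_i-q)N=0$ and $1\cdot N=[e]_q!=0$, Lemma \ref{lem:one}(b) shows that $N$
kills the even part of $B_e$. On the other hand,
$$c_1\cdot N=[e-1]_q!\;c_1\cdot(1+T_1+T_1T_2+\cdots+T_1\cdots T_{e-1}),$$
and the coefficient of $c_e$ in this vector is $[e-1]_q!\ne0$. So
$c_1\cdot N$ spans the odd invariants. The assertion follows from Lemma
\ref{lem:one}(a).
\end{proof}

\begin{theorem}\label{th:Fr}
Put $z_{ij}=x_{ij}^e\in A$.

{\rm(a)} The $z_{ij}$ are central, and their comultiplication is
$z_{ij}\mapsto\sum_kz_{ik}\otimes z_{kj}$.

{\rm(b)} They generate a sub-bialgebra isomorphic to the coordinate
bialgebra $\kk[M_n]$ of classical matrices, and $A$ is free of rank
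$(2e)^{n^2}$ over it.
\end{theorem}

\begin{proof}
For $\phi\in\QS(n,e)$, the scalar $z_{ij}(\phi)$ is the coefficient of
$u_i^{\otimes e}\otimes1$ in $\phi(u_j^{\otimes e}\otimes1)$. By Lemma
\ref{lem:F}, the $z_{ij}$ are the matrix coefficients of $\F$. This gives
their comultiplication.

Let $\beta=T_eT_{e-1}\cdots T_1\in\HC_{e+1}$. We have
$T_i\beta=\beta T_{i+1}$ for $i<e$, and $c_{e+1}\beta=\beta c_1$. By the
first relation, $\beta$ induces an isomorphism of $\QS(n,e+1)$-modules
$\F\otimes\V\to\V\otimes\F$. By \eqref{eq:R} and $q^e=1$, we have
$$(u_i^{\otimes e}\otimes u_j)\beta=u_j\otimes u_i^{\otimes e}+u_i\otimes v,$$
where $v=0$ if $i\le j$, and where $v$ has a weight not occurring in $\F$
if $i>j$. Together with the second relation, this shows that our
isomorphism is the flip. Hence the matrix coefficients of $\F$ commute
with those of $\V$, which generate $A$. This proves (a).

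By Theorem \ref{th:A}(a), the $z_{ij}$ are algebraically independent in
$A^0$, and $A^0$ is free of rank $e^{n^2}$ over the algebra which they
generate. So (b) follows from Theorem \ref{th:subgroup}(b).
\end{proof}

Thus every polynomial representation $M$ of the classical group $\GL_n$
gives a purely even $A$-comodule $\Fr^*M$, with character
$(\ch M)(\xi_1^e,\dots,\xi_n^e)$. It has the same submodules as $M$.

\begin{remark}\label{rem:-1}
If $q=-1$, then $e=2$ and $[2]_{q^2}=2\ne0$. By Lemma \ref{lem:one}(a),
$\QS(1,2)$ has no one-dimensional module. So Theorem \ref{th:Fr} fails in
this case, even for $n=1$.
\end{remark}

\section{Highest weights}

In Lemma \ref{lem:tri} and Proposition \ref{prop:hw} we assume $n>r$, and
we write $\QS=\QS(n,r)$ and $S=S(n,r)$. Let $\V_0\subset\V$ be the
subspace $\langle u_1,\dots,u_{n-1}\rangle\otimes\Cl_1$. For $0\le t\le r$,
put
$$\eps_t=\sum_{\la_n=t}1_\la,\qquad
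N_t=\V_0^{\otimes(r-t)}\otimes(u_n\otimes\Cl_1)^{\otimes t}.$$
The $\HC_r$-module $\eps_t\V^{\otimes r}$ is induced from the
$\HC_{r-t}\otimes\HC_t$-module $N_t=\V_0^{\otimes(r-t)}\boxtimes B_t$. So
$\eps_t\QS\eps_t$ contains the Levi subalgebra
$$\LL_t:=\End(N_t)=\QS(n-1,r-t)\otimes\QS(1,t).$$
Let $P_t$ be the set of $\phi\in\QS\eps_t$ which map $N_t$ into
$\V_0^{\otimes(r-t)}\otimes\V^{\otimes t}$. Then
\begin{equation}\label{eq:P}
P_t=\QS(n-1,r-t)\otimes\Hom_{\HC_t}(B_t,\V^{\otimes t}),\qquad \eps_tP_t=\LL_t .
\end{equation}

\begin{lemma}\label{lem:tri}
We have $\QS\eps_t=P_t+\sum_{u>t}\QS\eps_u\QS\eps_t$.
\end{lemma}

\begin{proof}
It suffices to show that $\eps_s\QS\eps_t$ lies in the right-hand side for
$s\le t$. We do this in two steps.

\medskip
\noindent{\bf Step 1:} $\eps_s\QS\eps_t=\LL_s\,S\,\LL_t$.

Consider $\phi_{a,B}$ with $\la_n=s$ and $\mu_n=t$. Let
$R_n=\bigcup_jR_{nj}$. The element $\kappa(R_n)$ is a combination of the
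$\kappa(R_{nj})$ with nonzero coefficients, so we may use it to eliminate
$\kappa(R_{nn})$. Hence $\phi_{a,B}$ is a combination of maps
$$\phi:\ m_\mu\longmapsto m_\la\,\gamma\prod_{j\in J}\kappa(R_{nj})\;T_aY_a,
\qquad J\subset\{1,\dots,n-1\},$$
where $\gamma$ is a product of elements $\kappa(R_{ij})$ with $i<n$ and
possibly of $\kappa(R_n)$.

Read a reduced word for $T_a$ from left to right. The strands which start
in $R_n$ do not cross each other, so at each crossing such a strand moves
from a position $i+1$ to the position $i$. Since $c_{i+1}T_i=T_ic_i$, we
obtain
\begin{equation}\label{eq:slide}
\kappa(R_{nj})\,T_a=T_a\,\kappa(C_{nj}).
\end{equation}

Let $\alpha\in\Lambda(n,r)$ consist of the nonzero entries in the first
$n-1$ rows of $a$, read by rows, followed by zeros and the last entry $s$.
Define $\alpha'$ in the same way from the first $n-1$ columns, with last
entry $t$. This is possible because $n>r$. Write $Y_a=Y'Y''$ with
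$Y'\in H_{r-t}\otimes1$ and $Y''\in1\otimes H_t$. By \eqref{eq:slide},
$\phi$ is the composite of the homomorphisms
$M^\mu\to M^{\alpha'}\to M^\alpha\to M^\la$ given by
$$m_\mu\mapsto m_{\alpha'}\prod_{j\in J}\kappa(C_{nj})\,Y',\qquad
m_{\alpha'}\mapsto m_\alpha T_aY'',\qquad m_\alpha\mapsto m_\la\gamma .$$
They lie in $\LL_t$, $S$ and $\LL_s$, respectively.

\medskip
\noindent{\bf Step 2:} Reduction to $S$.

A monomial in the generators of $S^-$ either involves $X_{n-1}^-$, in which
case it increases the last entry of the weight, or it never creates a factor
$u_n$. The elements of $S^+$ never create a factor $u_n$. Hence Theorem
\ref{th:A}(b) gives $S\eps_t\subset P_t+\sum_{u>t}S\eps_uS\eps_t$.

Clearly $P_t\LL_t\subset P_t$. We also have $\LL_sP_t\subset P_t$, because
$$\eps_s\bigl(\V_0^{\otimes(r-t)}\otimes\V^{\otimes t}\bigr)=N_s\,(1\otimes\HC_t)$$
is stable under $\LL_s$. The lemma now follows from Step 1.
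\end{proof}

A partition $\la$ is \emph{$h$-strict} if $\la_i=\la_{i+1}$ implies
$h\mid\la_i$. The \emph{highest weight} of a module is its lexicographically
largest weight. It is a partition, since characters are symmetric.

\begin{prop}\label{prop:hw}
An irreducible $\QS$-module $L$ is determined by its highest weight $\la$.
The partition $\la$ is $h$-strict and dominates all the weights of $L$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $t=\la_1$. Then
$\eps_tL\ne0$, and $\eps_uL=0$ for $u>t$. The $\eps_t\QS\eps_t$-module
$\eps_tL$ is irreducible and determines $L$. By Lemma \ref{lem:tri} and
\eqref{eq:P}, it is irreducible over $\LL_t$ and is determined by the action
of $\LL_t$. Its restriction to $\QS(n-1,r-t)$ is therefore a sum of copies
of one irreducible module $L'$, whose highest weight is
$(\la_2,\la_3,\dots)$. Since $\QS(1,t)$ has a unique irreducible module,
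$L'$ determines $\eps_tL$ \cite[Section 12.2]{Kl}. By induction, $\la$
determines $L$.

Lemma \ref{lem:tri} also gives $L=P_t\,\eps_tL$. By \eqref{eq:P}, every
weight of $L$ has the form $(\gamma,0)+\delta$, where $\gamma$ is a weight
of $L'$ and $\delta\in\Lambda(n,t)$. By induction, a sum of $k$ entries
which includes the last one is at most $t+\la_2+\cdots+\la_k$. By symmetry
the same bound holds for any $k$ entries. So $\la$ dominates all the
weights.

It remains to show that $\la_2=t$ implies $h\mid t$. In this case $L$ has a
weight $\mu$ with $\mu_{n-1}=\mu_n=t$. Let $I$ and $I'$ be the last two
intervals of $\mu$, and let $d$ interchange them in increasing order. Define
endomorphisms of $M^\mu$ by
$$K(m_\mu)=m_\mu\kappa(I),\qquad K'(m_\mu)=m_\mu\kappa(I'),\qquad
\sigma(m_\mu)=m_\mu T_d .$$
Then $KK'=-K'K$ and $K^2=-[t]_{q^2}$, and \eqref{eq:slide} gives
$K'\sigma=\sigma K$. The element $\sigma$ is invertible and is induced from
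$1_{(t,t)}S(2,2t)1_{(t,t)}$. By Theorem \ref{th:A}(b) for $n=2$, it is a
scalar modulo maps which factor through weights with last entry greater
than $t$. So it acts on $L_\mu$ by a nonzero scalar, and $K=K'$ on $L_\mu$.
Hence $2K^2=0$ on $L_\mu$, and $h\mid t$.
\end{proof}

Let $p_k$ be the $k$-th power sum, and put
$$R=\Q[\,p_k\mid k\text{ is odd or }e\mid k\,].$$
Let $R_r$ be its component of degree $r$. For $n>r$ we identify symmetric
polynomials and symmetric functions in degrees at most $r$.

To pass to small ranks we use \emph{truncation}. If $n\le n'$, then
$\QS(n,r)=\eta\QS(n',r)\eta$, where $\eta$ is the sum of the $1_\la$ with
$\la\in\Lambda(n,r)$. The functor $M\mapsto\eta M$ commutes with tensor
products and with $\Fr^*$. It gives a bijection from the irreducible modules
with $\eta M\ne0$ onto the irreducible $\QS(n,r)$-modules.

\begin{theorem}\label{th:class}\hfill

{\rm(a)} For all $n$ and $r$, the irreducible $\QS(n,r)$-modules $L(\la)$
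are indexed by their highest weights, which are exactly the $h$-strict
partitions of $r$ with at most $n$ parts.

{\rm(b)} For $n>r$, their characters form a basis of $R_r$.
\end{theorem}

\begin{proof}
Let $n>r$. By Proposition \ref{prop:basis}, the $\mu$-weight space of
$\Gamma^m\V$ has dimension $2^{\ell(\mu)}$, where $\ell(\mu)$ is the number
of nonzero entries. So $\ch\Gamma^m\V$ is the one-row Schur $Q$-function.
These functions generate $\Q[p_1,p_3,\dots]$ \cite[III.8]{Mac}. The
characters of the modules $\Fr^*M$ generate $\Q[p_e,p_{2e},\dots]$. Taking
tensor products, we see that the span of the irreducible characters contains
$R_r$.

An even number is divisible by $e$ if and only if it is divisible by $2h$.
Hence
$$\sum_r(\dim R_r)X^r=\prod_{k\ge1}\frac{1+X^k}{1-X^{2hk}}
=\prod_{h\nmid k}(1+X^k)\prod_{k\ge1}\frac1{1-X^{hk}},$$
which counts $h$-strict partitions. By Proposition \ref{prop:hw}, the number
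of irreducible modules is at most $\dim R_r$. So equality holds, and both
assertions follow for $n>r$.

Since $\la$ dominates all the weights of $L(\la)$, the truncation of
$L(\la)$ to rank $n$ is nonzero if and only if $\la$ has at most $n$ parts.
This gives (a) in general.
\end{proof}

\section{The tensor product theorem}

\begin{definition}
An $h$-strict partition $\la$ is \emph{restricted} if for each $i\ge1$,
either $\la_i-\la_{i+1}<e$, or $\la_i-\la_{i+1}=e$ and $h\nmid\la_i$.
\end{definition}

Since $h\mid e$, an $h$-strict partition is restricted if and only if it is
not of the form $\mu+e\nu$ with $\mu$ an $h$-strict partition and $\nu$ a
nonzero partition. Every $h$-strict partition is uniquely of the form
$\la^0+e\la^1$ with $\la^0$ restricted and $\la^1$ a partition.

The next proposition is the key step. Its proof takes place in the even
subgroup, and this is where Theorem \ref{th:subgroup}(a) is essential.

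\begin{prop}\label{prop:key}
Let $n>r=a+eb$. Let $L$ be an irreducible $\QS(n,a)$-module with
$L_{(1^a)}\ne0$, and let $M$ be an irreducible polynomial representation of
$\GL_n$ of degree $b$. Then $L\otimes\Fr^*M$ is irreducible, and it
determines the pair $(L,M)$.
\end{prop}

\begin{proof}
Put $X=L\otimes\Fr^*M$ and $\omega=(1^a)$. For a $\QS(n,r)$-module $Y$, let
$Y[a]$ be the sum of the weight spaces whose first $a$ entries equal $1$.

All entries of the weights of $\Fr^*M$ are divisible by $e$. So $a$ is the
largest number of entries $1$ in a weight of $X$, and
$$X[a]=L_\omega\otimes\Fr^*M',$$
where $M'$ is the truncation of $M$ to the last $n-a$ coordinates. Since
$n-a\ge b$, the module $M'$ is irreducible and determines $M$. Likewise,
$L_\omega$ is irreducible over $1_\omega\QS(n,a)1_\omega=\HC_a$ and
determines $L$.

Induction of endomorphisms embeds $\HC_a\otimes\QS(n-a,eb)$ in $\QS(n,r)$.
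On the inducing subspace of $\V^{\otimes a}\otimes\V^{\otimes eb}$ these
endomorphisms act factor by factor. So by \eqref{eq:Delta} they act on $X[a]$
by the outer tensor product. As $\Fr^*M'$ is irreducible and purely even,
$X[a]$ is irreducible over this subalgebra, and it determines $L_\omega$ and
$M'$. This proves the last assertion.

We claim that $Y[a]\ne0$ for every nonzero submodule or quotient $Y$ of $X$.
The module $L$ is a quotient of $\QS(n,a)1_\omega=\V^{\otimes a}$ and a
submodule of $(1_\omega\QS(n,a))^*$, up to parity. By Lemma \ref{lem:Frob},
$$1_\omega\QS(n,a)=\Hom_{\HC_a}(\V^{\otimes a},\HC_a)\cong(\V^{\otimes a})^*.$$
So $L$ is also a submodule of $\V^{\otimes a}$. Over $S(n,a)$, the module
$\V^{\otimes a}$ is a sum of copies of $\U^{\otimes a}$.

By Theorem \ref{th:A}(c), the $S(n,eb)$-module $\Fr^*M$ is a quotient of a
sum of modules $\Gamma^{e\nu}\U$ and a submodule of a sum of modules
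$\Sym^{e\nu}\U$, where $\nu$ runs over partitions of $b$. Hence, by Theorem
\ref{th:subgroup}(a), the $S(n,r)$-module $X$ is a quotient of a sum of
modules
$$\U^{\otimes a}\otimes\Gamma^{e\nu}\U=\Gamma^{(1^a,e\nu)}\U$$
and a submodule of a sum of modules $\Sym^{(1^a,e\nu)}\U$. The claim follows
from Theorem \ref{th:A}(c).

Now let $Y\ne0$ be a submodule of $X$. Then $Y[a]\ne0$, so $Y[a]=X[a]$.
Hence $(X/Y)[a]=0$, and $Y=X$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:St}
Let $\la=\la^0+e\la^1$ be an $h$-strict partition of $r$ with at most $n$
parts, where $\la^0$ is restricted.

{\rm(a)} We have $L(\la)\cong L(\la^0)\otimes\Fr^*\overline L(\la^1)$.

{\rm(b)} If $n\ge r$, then $L(\la)_{(1^r)}\ne0$ if and only if $\la$ is
restricted.
\end{theorem}

\begin{proof}
By truncation we may assume $n>r$. For $a\le r$, let $\mathcal X_a$ be the
set of $h$-strict partitions $\mu$ of $a$ with $L(\mu)_{(1^a)}\ne0$.

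Let $\pi$ be the endomorphism of the ring of symmetric functions which kills
the $p_k$ with $e\mid k$ and fixes the other $p_k$. Put $R'=\pi(R)$, so that
$R\cong R'\otimes\Q[p_e,p_{2e},\dots]$. Suppose that an $h$-strict partition
$\mu$ of $a$ is not in $\mathcal X_a$. Then no composition factor of $L(\mu)$
over $S(n,a)$ has the weight $(1^a)$. By Theorem \ref{th:A}(d), the character
of each factor is killed by $\pi$, so $\pi(\ch L(\mu))=0$. Theorem
\ref{th:class}(b) now gives $|\mathcal X_a|\ge\dim R'_a$.

Consider the pairs $(\mu,\nu)$ with $\mu\in\mathcal X_a$, $\nu$ a partition
of $b$, and $a+eb=r$. There are at least $\dim R_r$ of them. By Proposition
\ref{prop:key}, the modules $L(\mu)\otimes\Fr^*\overline L(\nu)$ are
irreducible and pairwise non-isomorphic, and their highest weights are
$\mu+e\nu$. By Theorem \ref{th:class}, the map $(\mu,\nu)\mapsto\mu+e\nu$ is
therefore a bijection onto the set of $h$-strict partitions of $r$. The same
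holds in every smaller degree.

A restricted partition can only come from a pair with $\nu=0$. So every
restricted partition of $a$ lies in $\mathcal X_a$. Thus $(\la^0,\la^1)$ is
the pair which corresponds to $\la$, and (a) follows. If
$\la\in\mathcal X_r$, this pair must be $(\la,0)$, which gives (b).
\end{proof}

\begin{corollary}\hfill

{\rm(a)} If $\kk$ has characteristic zero, then
$\ch L(\la)=\ch L(\la^0)\cdot s_{\la^1}(\xi_1^e,\dots,\xi_n^e)$, where
$s_{\la^1}$ is the Schur polynomial.

{\rm(b)} For $n\ge r$, the spaces $L(\la)_{(1^r)}$ with $\la$ a restricted
partition of $r$ form a complete set of pairwise non-isomorphic irreducible
$\HC_r$-modules.
\end{corollary}

\begin{example}
Let $q=\sqrt{-1}$, so that $e=4$ and $h=2$. For $n\ge4$ we have
$L(10,6,5,1)\cong L(6,6,5,1)\otimes\F$. The partition $(5,1)$ is
restricted, although the corresponding representation of quantum $\GL_n$
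factorizes. The partition $(2,2)$ is a highest weight, and it is restricted
although all its parts are divisible by $h$.
\end{example}

\section{Mixed tensors and the Frobenius kernel}

By Theorem \ref{th:Fr}, the element $D=\det(z_{ij})$ of $A$ is central and
group-like, and it is not a zero divisor. We also write $D$ for the
corresponding one-dimensional comodule. Put
$$\OO=A[D^{-1}],\qquad Z=\kk[z_{ij}][D^{-1}]\cong\kk[\GL_n],\qquad
\mathfrak o=\OO/Z^+\OO,$$
where $Z^+$ is the augmentation ideal. We regard $\OO$ as the coordinate
superalgebra of the quantum queer supergroup, and $\mathfrak o$ as that of
its \emph{Frobenius kernel}.

\begin{theorem}\label{th:Hopf}\hfill

{\rm(a)} $\OO$ is a Hopf superalgebra. Its quotient by the nilpotent ideal
$\fa\OO$ is $\kk[\GL_q(n)]$, and $\mathfrak o$ is a Hopf superalgebra of
dimension $(2e)^{n^2}$.

{\rm(b)} The irreducible $\OO$-comodules $L(\la)$ are indexed by their
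highest weights. These are the weakly decreasing $\la\in\Z^n$ such that
$\la_i=\la_{i+1}$ implies $h\mid\la_i$.

{\rm(c)} Such a weight is uniquely of the form $\la^0+e\la^1$, where $\la^0$
is a restricted partition with at most $n$ parts and $\la^1\in\Z^n$ is
weakly decreasing. We have
$L(\la)\cong L(\la^0)\otimes\Fr^*\overline L(\la^1)$.
\end{theorem}

\begin{proof}
In $A^0$, the element $D$ and the $e$-th power of the quantum determinant
are both the coefficient of the one-dimensional module $L_0(e,\dots,e)$. So
they are equal, and $\OO/\fa\OO=\kk[\GL_q(n)]$. By Theorem
\ref{th:subgroup}(b), $\Hom(\OO,\fa\OO)$ is a nilpotent ideal of the
convolution algebra $\Hom(\OO,\OO)$. Modulo this ideal the identity map is
invertible, because $\kk[\GL_q(n)]$ has an antipode. Hence the identity map
is invertible, and $\OO$ has an antipode. Since $Z$ is a central Hopf
subalgebra, $Z^+\OO$ is a Hopf ideal. Its codimension is given by Theorem
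\ref{th:Fr}(b).

We have $\OO=\bigcup_kD^{-k}A$, so every finite dimensional $\OO$-comodule
becomes polynomial after tensoring with a power of $D=\Fr^*\det$. Tensoring
with $D$ adds $(e,\dots,e)$ to all weights. Thus (b) and (c) follow from
Theorems \ref{th:class} and \ref{th:St}.
\end{proof}

In particular, the mixed tensor spaces
$\V^{\otimes r}\otimes(\V^*)^{\otimes s}$ are $\OO$-comodules, and
$$\V^*\cong L(0,\dots,0,-1)\cong L(e,\dots,e,e-1)\otimes D^{-1}.$$
So a mixed tensor space is polynomial up to the twist $D^{-s}$, and Theorem
\ref{th:Hopf}(c) applies to all its composition factors.

Our last result follows by the de-equivariantization argument of Arkhipov
and Gaitsgory \cite{AG}.

\begin{theorem}\label{th:small}
Assume that $\kk$ has characteristic zero. As $\la$ runs over the $e^n$
restricted partitions with at most $n$ parts, the $L(\la)$ form a complete
set of pairwise non-isomorphic irreducible $\mathfrak o$-comodules.
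\end{theorem}

\begin{proof}
Reduction modulo $e$ is a bijection from these partitions onto
$(\Z/e\Z)^n$, which gives their number.

Let $\mathcal C$ be the category of $\OO$-comodules, possibly infinite
dimensional, with an action of $Z$ which is a comodule map. Since $\OO$ is
free over $Z$, the functor $Y\mapsto Y/Z^+Y$ is an equivalence from
$\mathcal C$ to the category of $\mathfrak o$-comodules. This is Takeuchi's
theorem \cite[Theorem 1]{Ta}, applied to the Hopf algebra
$\OO\rtimes\Z/2\Z$. The functor sends $Z\otimes L$ to the restriction of $L$
to $\mathfrak o$.

As a comodule, $Z$ is a direct sum of copies of the modules
$\Fr^*\overline L(\nu)$, and these commute with all comodules because $Z$ is
central. Let $\la$ be restricted. By Theorem \ref{th:Hopf}(c), the comodules
$\Fr^*\overline L(\nu)\otimes L(\la)$ are irreducible and pairwise
non-isomorphic. Hence every subcomodule of $Z\otimes L(\la)$ has the form
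$I\otimes L(\la)$ for a subcomodule $I$ of $Z$. If it is stable under $Z$,
then $I$ is a translation-invariant ideal of $\kk[\GL_n]$, so $I=0$ or
$I=Z$. Thus $Z\otimes L(\la)$ is simple in $\mathcal C$. Different restricted
$\la$ give non-isomorphic objects, since they have no irreducible subcomodule
in common.

Finally, a simple object of $\mathcal C$ contains an irreducible comodule
$\Fr^*\overline L(\nu)\otimes L(\la)$ with $\la$ restricted. So it is a
quotient of $Z\otimes\Fr^*\overline L(\nu)\otimes L(\la)$. Under the
equivalence, the latter object becomes a sum of copies of $L(\la)$, because
$\mathfrak o$ coacts trivially on $\Fr^*\overline L(\nu)$.
\end{proof}

\end{document}
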